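\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[The radial bifurcation diagram of a Toda system]{The complete radial bifurcation diagram\\ of a general $SU(3)$ Toda system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, for every $\mu>-2$, the radial solutions of
$$-\Delta u=2e^u+\mu e^v,\quad -\Delta v=2e^v+\mu e^u\quad\hbox{in }\R^2,\qquad \int_{\R^2}e^u=\int_{\R^2}e^v<+\infty .$$
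Apart from the integrable cases $\mu=0,-1$, a solution such that $u-v$ has $n$ zeros exists if and only if $n\ge3$ and
$$2\,\frac{2-n-n^2}{2+n+n^2}<\mu<-2\cos\frac{\pi}{n+1}.$$
It is unique up to dilation and exchange of the components. Thus each of these branches, found locally by Gladiali, Grossi and Wei, is a smooth graph over an explicit interval, and there are no other branches.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

This paper is about the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
-\Delta u=2e^u+\mu e^v & \hbox{ in }\R^2\\
-\Delta v=2e^v+\mu e^u & \hbox{ in }\R^2\\
\int_{\R^2}e^u<+\infty,\ \int_{\R^2}e^v<+\infty,
\end{array}\right.
\end{equation}
where $\mu>-2$. It arises as a scaling limit of Gudnason's non-abelian Chern--Simons model, see \cite{GGW,PT}. By \cite{CL}, the solutions with $u=v$, which we call \emph{trivial}, are the translates and dilates of
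$$U_\mu(r)=\log\frac{64}{(2+\mu)(8+r^2)^2},$$
where $r$ is the distance from the origin. For $\mu>0$ the system is cooperative, and its solutions are radial and determined by their masses up to these invariances \cite{CK,CSW,LZ}. For $\mu=0$ it decouples. For $\mu=-1$ it is the $SU(3)$ Toda system, solved explicitly by Jost and Wang \cite{JW}.

For the other negative values of $\mu$, Gladiali, Grossi and Wei used bifurcation theory at the values
$$\mu_n=2\,\frac{2-n-n^2}{2+n+n^2}.$$
Their local result was made global by Battaglia, Gladiali and Grossi, who also found nonradial branches. With $P_n$ denoting the Legendre polynomial, the radial part of these works reads as follows.

\medskip\noindent
{\bf Theorem} (see \cite{GGW,BGG}). {\em For each $n\ge1$ a branch of radial solutions of \eqref{sys} bifurcates from $(\mu_n,U_{\mu_n},U_{\mu_n})$ in the direction $(1,-1)P_n\big(\frac{8-r^2}{8+r^2}\big)$. Along it
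\begin{equation}\label{quant}
\int_{\R^2}e^u=\int_{\R^2}e^v=\frac{8\pi}{2+\mu}.
\end{equation}
The branches satisfy the Rabinowitz alternative, and they do not meet because the number of zeros of $u-v$ is constant along each of them.}

\medskip
This leaves open which values of $\mu$ a branch covers, whether it turns or splits, and whether there are solutions on no branch. We answer all three questions.

We call a solution of \eqref{sys} \emph{quantized} if it is radial and $\int_{\R^2}e^u=\int_{\R^2}e^v$. For radial solutions and $|\mu|<2$ this is equivalent to \eqref{quant}, and also to $u-U_\mu,\,v-U_\mu\in L^\infty(\R^2)$, see Lemma \ref{red}. So it is exactly the class in which the bifurcation takes place. Two solutions are \emph{equivalent} if they differ by a dilation and possibly by the exchange of $u$ and $v$. Set
$$\mu_n^*=-2\cos\frac\pi{n+1}.$$
Then $\mu_1^*=\mu_1=0$ and $\mu_2^*=\mu_2=-1$, while $\mu_n<\mu_n^*$ for $n\ge3$. Our main result is the following classification.

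\begin{theorem}\label{main}
Let $\mu>-2$ and $\mu\ne0,-1$. For every nontrivial quantized solution, $u-v$ has finitely many zeros $r>0$. A quantized solution for which $u-v$ has exactly $n$ zeros exists if and only if
$$n\ge3\qquad\hbox{and}\qquad \mu_n<\mu<\mu_n^*.$$
It is unique up to equivalence, and it has the following properties.
\begin{itemize}
\item[i)] After a dilation, $u(8/r)+\log(64/r^4)$ equals $u(r)$ if $n$ is even and $v(r)$ if $n$ is odd. The same holds with $u$ and $v$ exchanged.
\item[ii)] Every bounded radial solution of the linearized system is a multiple of $(ru'+2,rv'+2)$.
\end{itemize}
\end{theorem}

The next result describes the two ends of a branch.

\begin{theorem}\label{ends}
Let $n\ge3$. Normalize the solution of Theorem \ref{main} as in {\rm i)}, with $a=\frac12(u(0)-v(0))>0$. Then it depends smoothly on $\mu\in(\mu_n,\mu_n^*)$.
\begin{itemize}
\item[i)] As $\mu\downarrow\mu_n$ we have $a\to0$ and, uniformly in $\R^2$,
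$$(u,v)=(U_\mu,U_\mu)+a\,(1,-1)\,P_n\Big(\frac{8-r^2}{8+r^2}\Big)+o(a).$$
\item[ii)] As $\mu\uparrow\mu_n^*$ we have $a\to+\infty$. The curve $r\mapsto\big(\int_{B_r}e^u,\int_{B_r}e^v\big)$ converges to a staircase made of $n+1$ segments, alternately horizontal and vertical, of lengths
$$4\pi\,\sin\frac{(2j-1)\pi}{2n+2}\Big/\sin\frac{\pi}{2n+2},\qquad j=1,\dots,n+1.$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{count}
Let $N(\mu)$ be the number of nontrivial quantized solutions up to equivalence. Then $N(\mu)=0$ if $\mu\ge-\sqrt2$ and $\mu\ne0,-1$. We have $N(\mu)\ge1$ for all $\mu\in(-2,-2\cos\frac\pi{14})$, but not for $\mu=-2\cos\frac\pi{14}$. Finally,
$$N(\mu)=\frac{\pi-2\sqrt2}{\sqrt{2+\mu}}+O(1)\qquad\hbox{as }\mu\downarrow-2.$$
\end{corollary}

\begin{remark}
For $\mu=0,-1$ all radial solutions are quantized by \cite{CL,JW}, so the first two branches are vertical. By Theorem \ref{main} this happens for no other $n$. Our results do not concern nonradial solutions.
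\end{remark}

\begin{remark}
Poliakovsky and Tarantello \cite{PT} used a radial blow-up analysis to study which pairs of masses occur when a Dirac source is added to \eqref{sys}. The lengths in Theorem \ref{ends} are the masses of the bubbles in the towers built on bounded domains by Battaglia and Pistoia \cite{BP}.
\end{remark}

The proof regards the difference of the two masses in $B_r$ as a function of their sum. This gives one second order equation for a curve in the unit disc. For small $a$ the curve is governed by Legendre's equation, which produces $\mu_n$. For large $a$ it is close to a polygon, which produces $\mu_n^*$. This second limit is an instance of the classical billiard approximation of Toda-like systems, see for example \cite{IM}.

The main difficulty is to show that the curve passes monotonically from one regime to the other. We do this by constructing a subsolution of the linearized equation around each zero of the curve. As in Kwong's uniqueness proof \cite{K}, we start from a combination of the solution and of a scaling derivative. Here it must be corrected by cubic and quintic terms, which are different on the two sides of the zero.

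Section \ref{s2} contains the reduction to one equation. In Section \ref{s3} we construct the subsolutions, and in Section \ref{s4} we deduce the monotonicity. In Section \ref{s5} we study the two limits and prove the results stated above.

\section{An equation for the masses}\label{s2}

Up to a dilation, a radial solution has $u(0)=a=-v(0)$ for some $a\in\R$, and it is trivial if and only if $a=0$. If $\mu\ge2$ and $a>0$, then $u-v$ is nondecreasing in $r$, so the masses differ. From now on we therefore assume $|\mu|<2$. We set
$$\ka=\frac{2-\mu}{2+\mu},\qquad \ka_n=\frac{n(n+1)}2,\qquad \ka_n^*=\cot^2\frac{\pi}{2n+2}.$$
The parameter $\ka>0$ is a decreasing function of $\mu$, and $\ka_n,\ka_n^*$ correspond to $\mu_n,\mu_n^*$. We introduce the variables
\begin{equation}\label{xy}
x=-1+\frac{2+\mu}{8\pi}\int_{B_r}(e^u+e^v),\qquad y=\frac{\sqrt{4-\mu^2}}{8\pi}\int_{B_r}(e^u-e^v).
\end{equation}
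The function $y=y(x)$ is the \emph{profile} of the solution. It is invariant under dilations and changes sign when $u$ and $v$ are exchanged. From now on a prime denotes $d/dx$, and
$$\xi=-x,\qquad h=1-x^2,\qquad \rho=h-y^2,\qquad q=y',\qquad w=\frac{u-v}2.$$

\begin{lemma}\label{red}
For every $a$, the radial solution of the two equations in \eqref{sys} with $u(0)=a=-v(0)$ is entire and has finite masses. Its profile is defined on an interval $[-1,x_\infty]$ with $0<x_\infty\le1$. In the interior $\rho>0$ and
\begin{equation}\label{ode}
q=\sqrt\ka\tanh w,\qquad \rho\,q'=-2(\ka-q^2)\,y.
\end{equation}
The solution is quantized if and only if $x_\infty=1$. This is equivalent to \eqref{quant}, and to $u-U_\mu,\,v-U_\mu\in L^\infty$. In this case the Kelvin transform $(u(1/r)-4\log r,\,v(1/r)-4\log r)$ is a quantized solution with profile $-y(-x)$.
\end{lemma}

\begin{proof}
Let $I=\frac{2+\mu}2r^2e^{(u+v)/2}$, and let a dot denote $r\,d/dr$. Integrating \eqref{sys} over $B_r$ gives
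\begin{equation}\label{first}
\dot x=I\cosh w,\qquad \dot y=\sqrt\ka\,I\sinh w,\qquad \dot I=-2xI,\qquad \dot w=-2\sqrt\ka\,y.
\end{equation}
So $x^2+y^2+I\cosh w$ is constant, and it equals $1$ at $r=0$. Hence $\dot x=\rho>0$, the solution is global with finite masses, and \eqref{ode} holds.

As $r\to\infty$ the point $(x,y)$ converges, and the limit lies on the unit circle because $\dot x=\rho$. We have $x_\infty>0$, since otherwise $I$ would be increasing while $I\le\rho\to0$. Thus the masses are equal if and only if the limit is $(1,0)$, which is \eqref{quant}. In that case the convergence is exponential in $\log r$, because $\dot\rho=-2(x+yq)\rho$. By \eqref{first}, $u+4\log r$ and $v+4\log r$ are then bounded at infinity. Conversely, if they are bounded, the limits of $\dot u$ and $\dot v$ equal $-4$, and so $(x,y)\to(1,0)$. Finally, the Kelvin transform has a removable singularity at the origin, and its profile is read off from \eqref{xy}.
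\end{proof}

Both $x$ and $y$ are smooth functions of $(r^2,a,\ka)$, and $\partial x/\partial r^2>0$. So $y$ is smooth in $(x,a,\ka)$ for $x\in[-1,0]$, and
\begin{equation}\label{start}
y=\sqrt\ka\,\tanh a\cdot(1+x)+O\big((1+x)^2\big),\qquad |y|\le\sqrt\ka\,(1-\xi).
\end{equation}
We assume $a>0$ and denote the zeros of $y$ by $-1=x_0<x_1<x_2<\cdots$. By \eqref{ode} they are simple, and $|y|$ is strictly concave between them. So they alternate with the zeros of $q$, which are the zeros of $u-v$. There are finitely many in $[-1,0]$. For a quantized solution the Kelvin transform shows that there are finitely many in $[-1,1]$. We write $\xi_k,h_k,q_k,\dots$ for the values of $\xi,h,q,\dots$ at $x_k$.

Now set
$$Y(x)=\int_{-1}^xy,\qquad Z(x)=\int_{-1}^xY,\qquad \la=2(\ka-3).$$
Equation \eqref{ode} can be integrated twice:
\begin{equation}\label{int}
2(\ka-1)Y=2\xi y-\rho q,\qquad \la Z=4\xi Y-hy+\tfrac13y^3 .
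\end{equation}
Both identities hold at $x=-1$ and are checked by differentiation. For $\ka=1$ and $\ka=3$ they are radial forms of the known invariants of the Liouville and Toda equations, see \cite{LWY}. At a zero of $y$ they give
\begin{equation}\label{atzero}
2(\ka-1)Y_k=-h_kq_k,\qquad \la Z_k=4\xi_kY_k.
\end{equation}

\begin{lemma}\label{pos}
If $\ka>3$, then $x_1$ exists and $0<\xi_1\le1-3/\ka$. Moreover
\begin{equation}\label{far}
(\ka-3)h\ge6\xi^2\qquad\hbox{on }[x_1,0].
\end{equation}
\end{lemma}

\begin{proof}
If $y>0$ on $(-1,0)$, then $Z(0)>0$, whereas \eqref{int} gives $Z(0)\le0$. So $x_1<0$. The barycentre of a nonnegative concave function on an interval lies in the middle third, hence $Z_1\le\frac23(1-\xi_1)Y_1$. By \eqref{atzero}, $(\ka-3)(1-\xi_1)\ge3\xi_1$, and both claims follow.
\end{proof}

\begin{lemma}\label{rough}
Let $\ka\ne1,3$. If there is a nontrivial quantized solution such that $u-v$ has $n$ zeros, then $n\ge3$ and $\ka>5.3$.
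\end{lemma}

\begin{proof}
By \eqref{int} we have $Y(1)=0$, so $y$ changes sign and $n\ge2$. Since $Y_1,Z_1>0$, \eqref{atzero} shows that $x_1$ has the sign of $3-\ka$. By the Kelvin transform, $x_{n-1}$ has the sign of $\ka-3$. Hence $\ka>3$ and $n\ge3$.

After a Kelvin transform we may assume that the second zero $\bar x$ of $q$ satisfies $\bar x\le0$. Then $Y(\bar x)\le0$ by \eqref{int}. By concavity,
$$\frac{h_1|q_1|}{2(\ka-1)}=Y_1\le\int_{x_1}^{\bar x}|y|\le\frac12|q_1|\xi_1^2,$$
that is, $\ka\xi_1^2\ge1$. Lemma \ref{pos} gives $(\ka-3)^2\ge\ka$, and so $\ka\ge\frac12(7+\sqrt{13})>5.3$.
\end{proof}

\section{The linearized operator}\label{s3}

In Sections \ref{s3} and \ref{s4} we assume $\ka\ge26/5$ and $a>0$, and we work on $[-1,0]$, where $\xi\ge0$. Let $x_1,\dots,x_m$ be the zeros of $y$ in $(-1,0)$, and in these two sections put $x_{m+1}=0$. Differentiating the second identity in \eqref{int} with respect to $a$, we see that $\zeta=\partial_aZ$ solves
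$$\cL\zeta:=\rho\,\zeta''-4\xi\zeta'+\la\zeta=0.$$
We shall use the notation
$$\tau=\frac{y^2}h,\quad s=1-\tau,\quad \chi=\sqrt{1-\frac{q^2}\ka},\quad \al=1-s\chi,\quad A=h\al,\quad R=\ka h\al(2-\al).$$
Thus $\tau,s,\chi,\al\in[0,1]$, $\rho=hs$, $I=\rho\chi=h-A$, $A\ge y^2$ and $R_k=h_kq_k^2$. From \eqref{ode} and \eqref{first},
\begin{equation}\label{der}
\begin{gathered}
h'=2\xi,\qquad h\tau'=2(yq-\xi\tau),\qquad yq'=-2\ka\chi^2\tau/s,\\
A'=2\xi(1-\chi),\qquad h\al'=-2\xi\chi\tau,\qquad R'=2\xi(q^2+\ka\chi^2\tau^2).
\end{gathered}
\end{equation}
In particular $A$ and $R$ increase, and $\al$ decreases.

The subsolutions are built from four functions. For the first two, \eqref{int} gives
\begin{equation}\label{LZ}
\cL Z=-\tfrac23y^3,\qquad \cL(\xi Y+3Z)=-2y.
\end{equation}
The other two are
$$f_1=\frac{y^3}3,\qquad f_2=\frac{y^3}3-\frac{y^5}{5h}.$$
They have the sign of $y$, and $f_1'=y^2q$, $f_2'=y^2qs+\frac25\xi y\tau^2$. One more differentiation with \eqref{der} gives
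\begin{equation}\label{Lf}
\cL f_i=2y\big(\Sigma_i-\tfrac83\ka y^2\big),
\end{equation}
where
\begin{align*}
\Sigma_1&=R-2\xi yq-y^2+\ka y^2\big(2-\chi^2(1+s)\big),\\
\Sigma_2&=R-2\xi yqs^2-y^2+\tfrac15y^2\tau(9\ka+2+\tau)-\tfrac45\xi^2\tau^2(1+s).
\end{align*}

Let $g=\frac43\min\{\al,\frac23\}$. For $1\le k\le m$ define
$$C_k=\min\Big\{\frac34A_k,\ \frac{9R_k}{16\ka},\ \frac6{\ka+3}\Big\},\qquad \delta_k=\frac1{\ka(8-3g_k)},\qquad
\varepsilon_k=\begin{cases}\frac1{8\ka}&\hbox{if }\al_k\le\frac23,\\ 0&\hbox{if }\al_k>\frac23.\end{cases}$$
The smaller of the first two numbers in $C_k$ equals $3\delta_kR_k$. It is the first one if $\al_k\le\frac23$ and the second one otherwise. Our test function is the $C^2$ function
\begin{equation}\label{phi}
\phi_k=Z-\frac{C_k}3(\xi Y+3Z)-
\begin{cases}
\varepsilon_kf_2&\hbox{on }[x_{k-1},x_k],\\[2pt]
\frac12\delta_k(f_1+f_2)&\hbox{on }[x_k,x_{k+1}].
\end{cases}
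\end{equation}
We examine the two sides of $x_k$ separately.

\begin{lemma}\label{right}
We have $y\,\cL\phi_k\le0$ on $[x_k,x_{k+1}]$.
\end{lemma}

\begin{proof}
Put $\Sigma=\frac12(\Sigma_1+\Sigma_2)$. By \eqref{LZ} and \eqref{Lf},
$$\cL\phi_k=2y\big[\tfrac13C_k+\delta_k(\ka g_ky^2-\Sigma)\big].$$
Since $C_k\le3\delta_kR_k$, it suffices to prove
\begin{equation}\label{goal}
\Sigma\ge R_k+\ka g_ky^2 .
\end{equation}
Let $S=\frac12(S_1+S_2)$, where
$$S_1=R-2\xi yq-y^2,\qquad S_2=R-2\xi yqs^2-\tfrac13h(1-s^3)-\tfrac45\xi^2\tau^2(1+s).$$
Note that $S(x_k)=R_k$.

\smallskip\noindent{\em Step 1: $\Sigma\ge S+\ka gy^2$.}
We have $\Sigma_2-S_2=y^2\tau(\frac95\ka-\frac35+\frac8{15}\tau)\ge\frac53\ka y^2\tau$. Since $\chi=(1-\al)/s$, this gives
$$\Sigma-S\ge\ka y^2\Big[1-\frac{(1-\al)^2}2\Big(\frac1{s^2}+\frac1s\Big)+\frac56(1-s)\Big].$$
For fixed $\al$ the bracket is concave in $s\in[1-\al,1]$. Its values at the endpoints are $\frac43\al$ and $\al(2-\al)$, and both are at least $g$.

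\smallskip\noindent{\em Step 2: $S'\ge\frac{16}9\ka h|\al'|$.}
With $\beta=\xi y/h$, \eqref{der} gives
\begin{align*}
S_1'&=2\xi\ka\tau\chi^2(\tau+2/s),\\
S_2'&=2\xi\tau\Big[\ka(1+s)+4s(q-\beta)\big(q-\tfrac35\beta\big)+\tfrac45\beta(\beta-q)+\tfrac35\tau-\tfrac2{15}\tau^2\Big].
\end{align*}
The two terms containing $\beta$ add up to at least
$$-\tfrac4{25}\beta^2+\tfrac45\beta(\beta-q)\ge-\tfrac14q^2\ge-\tfrac14\ka .$$
So the bracket is at least $\ka(\frac34+s)\ge\frac74\ka s$, and
$$S'\ge2\xi\ka\tau\Big(\frac{\chi^2}s+\frac78s\Big)\ge\sqrt{\tfrac72}\;2\xi\ka\tau\chi=\sqrt{\tfrac72}\;\ka h|\al'|.$$
This proves the step, since $\sqrt{7/2}>16/9$.

\smallskip\noindent{\em Step 3: if $x_k\le t\le x\le x_{k+1}$ and $\al(t)\le\frac23$, then $y(x)^2\le\frac43h(t)$.}
Let $M=|y(\bar x)|$ be the maximum of $|y|$ on $[t,x]$. On $[t,\bar x]$ the function $|y|$ is increasing and $\chi\ge1-\al\ge\frac13$, so $1-\chi\le|q|/\sqrt{2\ka}$. By \eqref{der} and \eqref{far},
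$$M^2\le A(\bar x)\le A(t)+\sqrt{2/\ka}\;\xi(t)M\le\tfrac23h(t)+M\sqrt{h(t)/3}.$$
This gives $M^2\le\frac43h(t)$.

\smallskip
By Steps 2 and 3, $S'(t)\ge\ka y(x)^2|g'(t)|$ for almost every $t\in[x_k,x]$. Hence $S(x)\ge R_k+\ka y(x)^2(g_k-g(x))$. Together with Step 1 this proves \eqref{goal}.
\end{proof}

The identities of this section are unchanged when $y$ is replaced by $-y$, which changes the signs of $q,Y,Z,f_i$ and $\phi_k$. So on any given nodal interval we may assume $y>0$.

\begin{lemma}\label{left}
Assume $C_k<\frac6{\ka+3}$. If $y$, $Y$ and $\phi_k$ are positive on an interval $(b,x_k)$, then $\cL\phi_k\ge0$ there.
\end{lemma}

\begin{proof}
Write $C=C_k$ and $\nu=1-1/\ka\in(\frac45,1)$. From $\phi_k>0$ we get
\begin{equation}\label{nodal}
Z>\frac{C}{3(1-C)}\,\xi Y\qquad\hbox{on }(b,x_k).
\end{equation}

\noindent{\em Case 1: $\al_k\le\frac23$.}
Here $C=\frac34A_k\ge\frac34y^2$ and $\cL\phi_k=\frac y{4\ka}(2\ka A_k-\Sigma_2)$. We shall show that
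\begin{equation}\label{T}
\Sigma_2\le T\le2\ka A_k,\qquad\hbox{where}\quad T=2\ka A-y^2-2\xi yqs+2\sqrt\ka\,\xi y\tau .
\end{equation}
Put $\omega=\sqrt\ka\,y/\xi$ and $p=-yq/\xi$, so that $|p|\le\omega$. By \eqref{int}, inequality \eqref{nodal} implies
\begin{equation}\label{nodal2}
\nu\Big(1-\frac\tau3\Big)\omega^2<\gamma\,(4\tau+2sp),\qquad \gamma=1-\frac{(\ka-3)y^2}{8-6y^2}.
\end{equation}
Here $4\tau+2sp$ is a positive multiple of $Y$, and so $0<\gamma\le1$.

We claim that $\nu\omega\le2$. Otherwise, dividing \eqref{nodal2} by $2\omega$ gives $1-\tau/3<\gamma(1-\tau/\ka)$. On the other hand, $h+\xi^2=1$ and $\nu\omega>2$ give
$$\frac8{y^2}-6=\frac8\tau+\frac{8\ka}{\omega^2}-6\le\frac8\tau+2\ka-8\le\frac{3\ka}\tau-3.$$
Hence $\gamma\le1-\frac{(\ka-3)\tau}{3(\ka-\tau)}=\frac{1-\tau/3}{1-\tau/\ka}$. This contradiction proves the claim.

With $\eta=q/\sqrt\ka$, \eqref{der} gives
$$\frac{T'}{2\ka\xi}=(1-\chi)^2+\tau(1+\eta)\Big(2+\eta-\frac\omega\ka-\frac{2\xi y}{\sqrt\ka\,h}\Big).$$
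By the claim $\omega/\ka\le\frac12$, and by \eqref{start} $2\xi y\le\sqrt\ka\,h$. So $T'\ge0$ when $\eta\ge-\frac12$. When $\eta<-\frac12$ the right-hand side is at least
$$(1-\chi)^2+(1+\eta)\big(\tfrac12+\eta\big)=\tfrac52-2\chi+\tfrac32\eta,$$
which is nonnegative because $\chi^2+\eta^2=1$. Therefore $T\le T(x_k)=2\ka A_k$.

Next, $R-2\ka A=-\ka h\al^2$, and $\al=\tau+s(1-\chi)$ gives $\al^2\ge\tau^2+\tau s\eta^2$. It follows that
$$\frac{\Sigma_2-T}{\xi^2\tau}\le\Big(\frac45+\frac3{5\ka}\Big)\omega^2-2\omega-\frac{4\tau+2sp}5-s\Big(\frac{p^2}\tau+\frac85p+\frac45\tau\Big).$$
The last parenthesis is nonnegative, and $4\tau+2sp\ge\frac23\nu\omega^2$ by \eqref{nodal2}. Using $\ka\ge26/5$ and the claim, we obtain
$$\frac{\Sigma_2-T}{\xi^2\tau}\le\Big(\frac23+\frac{11}{15\ka}\Big)\omega^2-2\omega\le\nu\omega^2-2\omega\le0 .$$
This proves \eqref{T}.

\smallskip\noindent{\em Case 2: $\al_k>\frac23$.}
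Let $d=\frac34\sqrt{h_k/\ka}$. Here $C=q_k^2d^2\ge\frac12h_k$ and $\cL\phi_k=\frac23y(C-y^2)$. By concavity $y\le|q_k|(x_k-x)$, so it suffices to show that $x_k-b\le d$.

Suppose not. Integrating this bound for $y$ and using \eqref{atzero}, we find at $x_k-d$
$$Y\ge Y_k\Big(1-\frac{9\nu}{16}\Big),\qquad Z\le Y_k\Big[\frac{4\xi_k}\la-d\Big(1-\frac{3\nu}{16}\Big)\Big].$$
Then \eqref{nodal} gives
\begin{equation}\label{B}
\frac2{\ka-3}>\frac d{\xi_k}\Big(1-\frac{3\nu}{16}\Big)+\frac{1-\xi_k^2}{3(1+\xi_k^2)}\Big(1+\frac d{\xi_k}\Big)\Big(1-\frac{9\nu}{16}\Big).
\end{equation}
The right-hand side is a decreasing function of $\xi_k$, so we bound $\xi_k$ from above. Put $K=\ka-1\ge4.2$ and $\sigma=1.94$. Since $\al_1\ge\al_k>\frac23$, we have $|q_1|\ge\sqrt{8\ka/9}\ge(\sigma-1)\sqrt\ka$. On $[-1,x_1]$ the graph of $y$ lies below the tent with slopes $\sqrt\ka$ and $-|q_1|$. Thus
$$\frac{h_1|q_1|}{2K}=Y_1\le\frac{(1-\xi_1)^2|q_1|}{2\sigma},\qquad\hbox{and so}\qquad\xi_k\le\xi_1\le\frac{K-\sigma}{K+\sigma}.$$
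We insert this value in \eqref{B} and multiply by $K-2$. With $D=\frac32\sqrt{\sigma\nu}\,\frac{K-2}{K-\sigma}\ge2\sqrt\nu>\frac74$, the result is
$$2>D\Big(1-\frac{3\nu}{16}\Big)+\frac{\sigma}{24}\,\frac{K(K-2+D)(7K+16)}{(K^2+\sigma^2)(K+1)}.$$
The first term is at least $2\sqrt\nu\,(1-\frac{3\nu}{16})>1.52$, because $\nu>\frac45$. The second is at least $\sigma/4>0.48$, because $K(K-\frac14)(7K+16)\ge6(K^2+4)(K+1)$ for $K\ge4$. This is a contradiction.
\end{proof}

We now select one nodal interval of each $\phi_k$ and show that these intervals do not overlap.

\begin{proposition}\label{chain}
There are points $-1<b_1<c_1\le b_2<c_2\le\dots\le b_m<c_m\le0$ such that
$$(-1)^{k-1}\phi_k>0\quad\hbox{and}\quad\phi_k\,\cL\phi_k\ge0\qquad\hbox{on }(b_k,c_k).$$
Moreover $\phi_k(b_k)=0$, and $\phi_k(c_k)=0$ except possibly when $k=m$ and $c_m=0$.
\end{proposition}

\begin{proof}
Let $p_k$ be the first zero of $\xi Y$ after $x_k$, and let $p_0=-1$. By \eqref{atzero}, $Y$ has opposite signs at consecutive zeros of $y$ in $(-1,0]$. So $p_k\le x_{k+1}$ and $y(p_k)\ne0$ for $k\ge1$. Wherever $\xi Y=0$, \eqref{int} and \eqref{phi} show that $\phi_k$ has the sign of $-y$. Hence $(-1)^{k-1}\phi_k$ is positive at $p_k$ and, if $k\ge2$, negative at $p_{k-1}$. By \eqref{start}, $\phi_1<0$ just to the right of $-1$.

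Let $b_k<c_k$ be the endpoints of the component of $\{(-1)^{k-1}\phi_k>0\}$ containing $p_k$. Then $b_k>p_{k-1}$ and $\phi_k(b_k)=0$. By \eqref{int},
\begin{equation}\label{Cstar}
Z-\frac C3(\xi Y+3Z)=\frac1\la\Big[\Big(4-\frac{2(\ka+3)}3C\Big)\xi Y-(1-C)\Big(1-\frac\tau3\Big)hy\Big].
\end{equation}
Since $C_k\le\frac6{\ka+3}$, this shows that $(-1)^{k-1}\phi_k(x_{k+1})\le0$ for $k<m$. Hence $\phi_k(c_k)=0$, with the stated exception. If $C_k=\frac6{\ka+3}$, \eqref{Cstar} also shows that $b_k\ge x_k$. So when $b_k<x_k$ we can apply Lemma \ref{left} on $(b_k,x_k)$, where $Y$ has the sign of $y$ because $b_k>p_{k-1}$. Together with Lemma \ref{right} this gives $\phi_k\cL\phi_k\ge0$ on $(b_k,c_k)$.

It remains to prove $c_k\le b:=b_{k+1}$ for $k<m$. We may assume $b<x_{k+1}$, so that $C_{k+1}<\frac6{\ka+3}$. We may also assume $y>0$ on $(x_k,x_{k+1})$, so that $\phi_k<0$ on $(b_k,c_k)$. Since $b>p_k$, it suffices to show $\phi_k(b)\ge0$.

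At $b$ we have $Y>0$ and $\phi_{k+1}=0$, hence $Z>0$. So $4\xi Y\ge(1-\frac\tau3)hy$ by \eqref{int}. Using \eqref{int} again and then \eqref{far}, we get at $b$
$$\xi Y\ge\frac{hy}6,\qquad -4\xi\rho q\ge y\Big[2(\ka-1)h\Big(1-\frac\tau3\Big)-8\xi^2\Big]\ge4sy .$$
Thus $q(b)<0$ and $\xi y|q|\ge\tau$ at $b$. We integrate by parts and keep only the part of the integral between the maximum point of $y$ and $b$:
$$\int_{x_k}^{x_{k+1}}\xi q^2=\int_{x_k}^{x_{k+1}}\xi y|q'|\ge(\xi y|q|)(b)\ge\tau(b).$$
By \eqref{der}, $A'\ge\xi q^2/\ka$ and $R'\ge2\xi q^2$. So $C_{k+1}-C_k$ is at least $\frac{3}{4\ka}\tau(b)$ if $\al_{k+1}\le\frac23$, and at least $\frac9{8\ka}\tau(b)$ otherwise. Since $\delta_k\le\frac3{16\ka}$, we have at $b$
$$\phi_k=\phi_k-\phi_{k+1}\ge(C_{k+1}-C_k)\frac{hy}{18}-\frac3{32\ka}(f_1+f_2)+\varepsilon_{k+1}f_2 .$$
In the first case this is at least $\frac{y^3}\ka\big(\frac1{24}-\frac1{48}-\frac\tau{160}\big)>0$. In the second it is at least $\frac{y^3}\ka\big(\frac1{16}-\frac1{16}\big)=0$.
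\end{proof}

\section{A monotonicity result}\label{s4}

By an \emph{angle} of a nonzero pair $(\phi,\psi)$ we mean a number $\vt$ such that the pair is a positive multiple of $(\sin\vt,\cos\vt)$. At $x=0$, \eqref{int} reads
\begin{equation}\label{centre}
\la Z=-y\big(1-\tfrac13y^2\big),\qquad 2(\ka-1)Y=-(1-y^2)q .
\end{equation}
Let $\Theta=\Theta(a,\ka)$ be the angle of $(Z(0),Y(0))$ lying in $((m-1)\pi,m\pi]$. By \eqref{centre}, $\Theta+\pi$ lies in the same quadrant as the Pr\"ufer angle of $(y,q)$ at $0$. So $\Theta$ is smooth. Moreover, $\Theta>(n-2)\frac\pi2$ if and only if $yq$ has at least $n$ zeros in $(-1,0)$, and $\Theta=(n-2)\frac\pi2$ if and only if $0$ is the $n$-th zero of $yq$ after $-1$. We also set
$$E(a)=\Big[\tfrac12y^2-\tfrac14y^4+(\ka-1)Y^2\Big]_{x=0}.$$

\begin{proposition}\label{mono}
We have $\partial_aE>0$ for all $a>0$. If $\Theta$ is a multiple of $\frac\pi2$, then $\partial_a\Theta>0$, and both $\partial_ay(0)$ and $\partial_aq(0)$ are nonzero.
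\end{proposition}

\begin{proof}
By \eqref{start}, $\zeta=\partial_aZ$ behaves like a positive multiple of $(1+x)^3$ at $-1$. Let $\vt(x)$ be the continuous angle of $(\zeta,\zeta')$ with $\vt(-1^+)=0$. It solves
$$\vt'=F(x,\vt):=\cos^2\vt+\rho^{-1}\sin\vt\,(\la\sin\vt-4\xi\cos\vt),$$
and so it crosses multiples of $\pi$ only upwards. The angle $\hat\vt$ of any pair $(\phi,\psi)$ satisfies
\begin{equation}\label{angle}
(\phi^2+\psi^2)\big(\hat\vt'-F(x,\hat\vt)\big)=\phi'\psi-\phi\psi'-\psi^2-\rho^{-1}\phi(\la\phi-4\xi\psi).
\end{equation}
Let $\Theta_0$ be the largest multiple of $\frac\pi2$ not exceeding $\Theta$.

\smallskip\noindent{\em Step 1: $\vt(0)>\Theta_0$.}
On $(b_k,c_k)$ let $\vt_k\in((k-1)\pi,k\pi)$ be the angle of $(\phi_k,\phi_k')$. For this pair the right-hand side of \eqref{angle} is $-\phi_k\cL\phi_k/\rho\le0$. Since $\phi_k(b_k)=0$, the lower limit of $\vt_k$ at $b_k$ is $(k-1)\pi$. Likewise its upper limit at $c_k$ is $k\pi$ if $\phi_k(c_k)=0$.

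Suppose $\vt(b_k)>(k-1)\pi$, as is the case for $k=1$. By Gronwall's lemma, $\vt-\vt_k$ has a positive lower bound near $c_k$. If $\phi_k(c_k)=0$, this gives $\vt>k\pi$ on $[c_k,0]$. By Proposition \ref{chain} and induction, either $\vt(0)>m\pi\ge\Theta_0$, or else $c_m=0$, $\phi_m(0)\ne0$ and $\vt(0)>\vt_m(0)$. In the second case we note that at $x=0$
$$\phi_m=(1-C_m)Z-\tfrac12\delta_m(f_1+f_2),\qquad \phi_m'=\big(1-\tfrac23C_m\big)Y-\tfrac12\delta_my^2q(1+s).$$
By \eqref{centre} these have the signs of $Z$ and $Y$. So $\vt_m(0)\ge\Theta_0$.

\smallskip\noindent{\em Step 2: an upper bound for $\vt(0)$.}
Consider the pair
$$(\phi,\psi)=\big(2(\ka-1)Y+\xi y,\ \la y\big)=(3\xi y-\rho q,\ \la y),$$
which does not vanish on $(-1,0]$. Let $\vt^*$ be its continuous angle, with $\vt^*(-1^+)=\arctan(1/\la)>0$. For this pair the right-hand side of \eqref{angle} equals $3\la y^2(1+\xi^2/\rho)\ge0$. Hence $\vt(0)<\vt^*(0)$.

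The angle $\vt^*$ meets $\frac\pi2+\pi\mathbb Z$ exactly at the zeros of $y$, and there its derivative is $\la/\rho>0$. So $\vt^*(0)\in((m-\frac12)\pi,(m+\frac12)\pi]$. At $x=0$ the pair has the signs of $(Y,-Z)$, whose angle in this interval is $\Theta+\frac\pi2$. Thus $\vt^*(0)<\Theta_0+\pi$, and $\vt^*(0)=\Theta+\frac\pi2$ if $\Theta=\Theta_0$.

\smallskip\noindent{\em Step 3: conclusion.}
We have shown that $0<\vt^*(0)-\vt(0)<\pi$. At $x=0$ we have $\rho\,\partial_ay=-\la\zeta$, and therefore
$$\partial_aE=2(\ka-1)Y\zeta'-\la y\zeta .$$
This is a positive multiple of $\sin(\vt^*(0)-\vt(0))$, so it is positive.

If $\Theta=\Theta_0$, then $\Theta<\vt(0)<\Theta+\frac\pi2$. Now $\partial_a\Theta$ is a positive multiple of $\sin(\vt(0)-\Theta)$, so it is positive. Also $\zeta(0)$ and $\zeta'(0)$ are both nonzero. Since $y(0)q(0)=0$, differentiating \eqref{centre} shows that they are nonzero multiples of $\partial_ay(0)$ and $\partial_aq(0)$.
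\end{proof}

\section{The ends of the branches: proof of Theorems \ref{main} and \ref{ends}}\label{s5}

For $n\ge3$, $a>0$ and $\ka>26/5$ put
$$D_n(a,\ka)=\Theta(a,\ka)-(n-2)\frac\pi2.$$
We shall use the elementary inequalities
\begin{equation}\label{cot}
t^{-2}-1<\cot^2t<t^{-2}-\tfrac12\qquad(0<t\le1).
\end{equation}
They give $26/5<\ka_n^*<\ka_n$ for all $n\ge3$.

\begin{lemma}\label{small}
Let $\bar\ka>26/5$, $\bar\ka\ne\ka_n$. For $a$ small and $\ka$ near $\bar\ka$, $D_n(a,\ka)$ has the sign of $\bar\ka-\ka_n$.
\end{lemma}

\begin{proof}
As $(a,\ka)\to(0,\bar\ka)$, the function $y/a$ converges in $C^1[-1,0]$ to the solution of
$$(1-x^2)\bar y''+2\bar\ka\,\bar y=0,\qquad \bar y(-1)=0,\quad \bar y'(-1)=\sqrt{\bar\ka}.$$
For $\bar\ka=\ka_n$ we have $\bar y'=\sqrt{\ka_n}\,P_n(-x)$, and $\bar y$ is a multiple of $(1-x^2)P_n'$. So $0$ is then the $n$-th zero of $\bar y\bar y'$ after $-1$. By Sturm comparison, the Pr\"ufer angle of $(\bar y,\bar y')$ at $0$ is strictly increasing in $\bar\ka$, and the claim follows.
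\end{proof}

\begin{lemma}\label{large}
Let $\bar\ka=\cot^2\frac\theta2>26/5$, with $0<\theta<\frac\pi2$. As $(a,\ka)\to(+\infty,\bar\ka)$, the profile converges uniformly on $[-1,0]$ to the polygonal line with vertices
$$V_j=\big(-\cos j\theta,\ (-1)^{j-1}\sin j\theta\big),\qquad j=0,1,2,\dots$$
If $\bar\ka\ne\ka_n^*$, then $D_n(a,\ka)$ eventually has the sign of $\bar\ka-\ka_n^*$.
\end{lemma}

\begin{proof}
Let $\iota=I/h=s/\cosh w$. Then $\iota(-1^+)=1/\cosh a$ and $|w|\le\log(2/\iota)$. By \eqref{der}, \eqref{first} and \eqref{start},
$$(\log\iota)'=\frac{2\xi\tau}\rho=\frac{\xi|y|}{\sqrt\ka\,h}\,|w'|\le\frac12|w'|\qquad\hbox{on }(-1,0].$$
The function $w$ is monotone between $x_k$ and the next zero of $y$. There, as long as $x\le0$,
$$\log\frac\iota{\iota_k}\le\frac12\Big(\log\frac2{\iota_k}+\log\frac2\iota\Big),\qquad\hbox{that is,}\qquad\iota^3\le4\iota_k .$$
Fix $j$, and consider the part of $[-1,0]$ covered by the first $j$ nodal intervals of $y$. By induction, $I\to0$ uniformly there. Since $I'=2\xi\chi$, we get $\chi\to0$ in measure, and so $|q|\to\sqrt{\bar\ka}$ in measure. At the zeros of $q$ we have $\rho=I\to0$.

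The profiles are uniformly Lipschitz. On this part, every uniform limit is therefore a polygonal line in the closed unit disc, with slopes $\pm\sqrt{\bar\ka}$, which turns only on the unit circle. By Lemma \ref{pos} it is nonnegative near $-1$, so it starts upwards. These properties determine it: its vertices are the $V_j$. Consecutive zeros of $q$ are separated by a zero of $y$, so they converge to the abscissae of $V_1,V_2,\dots$ in this order. Taking $j$ large, we cover all of $[-1,0]$.

The side $V_jV_{j+1}$ meets the axis at $x=-\cos((j+\frac12)\theta)/\cos\frac\theta2$. Count the vertices after $V_0$ and the crossings of the axis together. The $n$-th of these points is reached before $x=0$ if $(n+1)\theta<\pi$, and it is not reached in $[-1,0]$ if $(n+1)\theta>\pi$. This is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $\mu\ge2$ and the finiteness of the number of zeros were treated in Section \ref{s2}. By Lemma \ref{rough} we may assume $n\ge3$ and $\ka>26/5$.

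Consider a quantized solution with $a>0$ such that $u-v$ has $n$ zeros. Its Kelvin transform has profile $-y(-x)$ and some parameter $\hat a\ne0$. By \eqref{centre}, $E$ depends only on $y(0)^2$ and $q(0)^2$. So $E(|\hat a|)=E(a)$, and Proposition \ref{mono} gives $|\hat a|=a$. Hence $y$ is even or odd, according as $n$ is odd or even, and $D_n(a,\ka)=0$. Dilating so that $x=0$ at $r=\sqrt8$, we obtain i).

Conversely, suppose $D_n(a,\ka)=0$. Then $y(0)q(0)=0$, so $y$ is even or odd by uniqueness for \eqref{ode}. Thus $x_\infty=1$, and $q$ has exactly $n$ zeros.

It remains to count the zeros of $D_n(\cdot,\ka)$. By Proposition \ref{mono}, $\partial_aD_n>0$ at each of them. So there is at most one, with $D_n<0$ before it and $D_n>0$ after it. Let $\mathcal K_n$ be the set of those $\ka>26/5$ for which the zero exists. By Lemmas \ref{small} and \ref{large},
$$(\ka_n^*,\ka_n)\subset\mathcal K_n\subset[\ka_n^*,\ka_n].$$
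By the implicit function theorem $\mathcal K_n$ is open, and the zero $a=a_n(\ka)$ is a smooth function of $\ka$. Hence $\mathcal K_n=(\ka_n^*,\ka_n)$, which corresponds to $\mu_n<\mu<\mu_n^*$.

Finally we prove ii). The radial solutions of the linearized system form a plane, spanned by the generator of dilations and by $\partial_a(u,v)$. Suppose the latter is bounded. Then the plane is invariant under the symmetry in i). This symmetry changes the sign of exactly one of the variations of $y(0)$ and $q(0)$, and both variations vanish for the generator of dilations. So $(\partial_ay(0),\partial_aq(0))$ is an eigenvector of a reflection in a coordinate axis, and one of its components is zero. This contradicts Proposition \ref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ends}]
We have just seen that $a_n(\ka)$ is smooth. As $\ka$ tends to an endpoint of $\mathcal K_n$, it has no limit point in $(0,+\infty)$, because the endpoints do not belong to $\mathcal K_n$. Lemma \ref{large} excludes the limit point $+\infty$ at $\ka_n$, and Lemma \ref{small} excludes the limit point $0$ at $\ka_n^*$. This gives the two limits of $a$.

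Since $u+v$ is even in $a$, we have $u+v=2U_\mu+O(a^2)$ on $B_{\sqrt8}$. By \eqref{ode} and the proof of Lemma \ref{small}, $w/a\to P_n(-x)$. For the trivial solution $-x=\frac{8-r^2}{8+r^2}$. This proves i) on $B_{\sqrt8}$, and the symmetry extends it to $\R^2$.

For ii) we apply Lemma \ref{large} with $\theta=\frac\pi{n+1}$. By symmetry, the profile converges on $[-1,1]$ to $V_0V_1\cdots V_{n+1}$. By \eqref{xy}, along a side of slope $\pm\sqrt{\ka_n^*}$ only one of the two masses grows. Along $V_{j-1}V_j$ it grows by
$$\frac{8\pi}{2+\mu_n^*}\big(\cos(j-1)\theta-\cos j\theta\big)=4\pi\,\frac{\sin(j-\frac12)\theta}{\sin\frac\theta2},$$
as claimed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The first claim follows from $\mu_n^*\le\mu_3^*=-\sqrt2$ for $n\ge3$. By \eqref{cot} we have $\ka_{12}<\ka_{13}^*$, and $\ka_{n+1}^*<\ka_n$ for $n\ge13$. So the intervals $(\ka_n^*,\ka_n)$ cover $(\ka_{13}^*,+\infty)$, and none of them contains $\ka_{13}^*$. This is the second claim. For $\mu=-2\cos\theta$ near $-2$, $N(\mu)$ is the number of integers $n$ with
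$$\frac{\sqrt{1+8\ka}-1}2<n<\frac\pi\theta-1 .$$
The two bounds equal $2\sqrt2/\sqrt{2+\mu}+O(1)$ and $\pi/\sqrt{2+\mu}+O(1)$, which gives the last claim.
\end{proof}

\end{document}
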